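\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ho}{Ho}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\HFP}{\Pc_{\tB}\times^{h}_{\Pc_{\tD}}\Pc_{\tC}}

\begin{document}

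\title[A Short Proof of Milnor Descent]{A Short Proof of Milnor Descent For Cohesive dg-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Ben-Bassat and Block proved that suitable fiber products of curved differential graded algebras give homotopy fiber products of dg-categories of cohesive modules. We give a short, self-contained proof. Adding contractible modules turns any gluing map into an isomorphism, and the ordinary fiber product of modules then solves the descent problem. The flatness and base change hypotheses of the original theorem are needed only to see that one has a fiber product along a surjection.
\end{abstract}
\maketitle

\section{Introduction}

Objects of a dg-category can often be glued along homotopy equivalences, much as vector bundles are glued along isomorphisms. A useful source of dg-categories is Block's construction \cite{B}, which attaches to a curved differential graded algebra $\tA=(\mA,d,c)$ its dg-category $\Pc_{\tA}$ of cohesive modules. For the Dolbeault algebra of a compact complex manifold, this is an enhancement of the bounded coherent derived category. The gluing theorem for these categories concerns a commutative square of curved dgas
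\begin{equation}\label{square}
\vcenter{\xymatrix{
\tA \ar[r]^{\mathsf f} \ar[d]_{\mathsf k} & \tB \ar[d]^{\mathsf g} \\
\tC \ar[r]^{\mathsf l} & \tD .}}
\end{equation}

\begin{thm}[O. Ben-Bassat, J. Block, {\cite[Theorem 6.7]{BB}}]\label{BBthm}
Suppose that
\begin{enumerate}
\item $\mA^0\to\mB^0\times_{\mD^0}\mC^0$ is an isomorphism;
\item $\mC^0\to\mD^0$ is surjective;
\item $\mA$ is a flat (left) $\mA^0$-module;
\item the natural maps $\mB^0\otimes_{\mA^0}\mA\to\mB$, $\mC^0\otimes_{\mA^0}\mA\to\mC$, $\mD^0\otimes_{\mB^0}\mB\to\mD$ and $\mD^0\otimes_{\mC^0}\mC\to\mD$ are isomorphisms.
\end{enumerate}
Then restriction $R:\Pc_{\tA}\to\HFP$ is a dg-quasi-equivalence.
\end{thm}

The proof in \cite{BB}, which is the only one we know of in this generality, passes to the larger categories of quasi-cohesive modules and builds pushforward functors and a right adjoint of $R$ there. It patches the underlying complexes by the theorems of Milnor \cite{M} and Landsburg \cite{L}. It then recovers a connection by Block's quasi-representability theorem, and concludes with Block's criterion for homotopy equivalences and a lemma of Keller. Wei \cite{W} follows a similar plan for open covers of complex manifolds. Related results for derived categories of rings and ring spectra, under other hypotheses, are in \cite{CL} and \cite{Tam}.

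Our proof never leaves the categories of cohesive modules and never separates a module from its connection. On morphisms, the theorem is a short exact sequence. On objects, we add contractible summands to make the gluing map an isomorphism (Proposition \ref{strict}) and take the ordinary fiber product, which inherits the connection. The first of these two steps is easy because \emph{a contractible cohesive module is determined by a graded projective $\mA^0$-module}, whatever the differential and the curvature may be (Lemma \ref{contractible}). Lifting such a module is therefore a question about $K_0$ of an ordinary ring. Of the results used in \cite{BB} and listed above we need only Milnor's, and we include its proof. The outcome, Theorem \ref{main}, applies to every fiber product of curved dgas along a surjection.

The idea of making a gluing map invertible by adding acyclic complexes is due to Landsburg, for ordinary rings (see \cite{L} and its use in \cite[Lemma 6.4]{BB}). Our contribution is to carry it out directly on cohesive modules, which makes the other machinery unnecessary. The tools are standard. For the ring $\hA$ below and the projectivity of contractible modules see \cite{PS} and \cite{KLN}. The passage from a stable equivalence to an isomorphism by adding projective summands goes back to Heller \cite{H}. The identity (\ref{identity}) is a form of the usual formula for Milnor's idempotent; compare \cite{DHHMW}.

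Sections \ref{review}--\ref{hfp} contain the definitions and four elementary lemmas. The patching is done in Section \ref{patching}, the theorems are proved in Section \ref{descent}, and Section \ref{example} gives an example.

\section{Review of Basic Definitions}\label{review}

Algebras are unital and defined over a field $\Bbbk$. Modules are $\mathbb Z$-graded right modules, and maps have degree zero unless we say otherwise. A module is \emph{finite free} if it has a finite homogeneous basis, and \emph{finite projective} if it is a direct summand of a finite free module. Over a ring concentrated in degree zero, the latter means bounded with finitely generated projective components. We start with the graded Nakayama lemma.

\begin{lem}\label{nakayama}
Let $S$ be a non-negatively graded ring and $P$ a finite projective $S$-module. Then $\overline P=P/PS^{>0}$ is finite projective over $S^0$, and $P\cong\overline P\otimes_{S^0}S$.
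\end{lem}

\begin{proof}
The first claim holds for finite free modules, hence for their summands. An $S^0$-linear section of $P\to\overline P$ induces a map $u:\overline P\otimes_{S^0}S\to P$ with $\overline u=1$. A bounded below module $Z$ with $\overline Z=0$ is zero, as one sees from its lowest degree. Applied to the cokernel, this shows that $u$ is onto. Hence $u$ splits, so $\overline{\ker u}=0$ and $\ker u=0$.
\end{proof}

For a dg-category $C$, the category $\Ho C$ has the same objects and has morphism spaces $H^0C(x,y)$. A \emph{homotopy equivalence} is a closed morphism of degree zero which is invertible in $\Ho C$. An object is \emph{contractible} if its identity is a boundary. A dg-functor is a \emph{dg-quasi-equivalence} if it is a quasi-isomorphism on morphism complexes and essentially surjective on homotopy categories.

A \emph{curved dga} $\tA=(\mA,d,c)$ consists of a non-negatively graded algebra $\mA$, a derivation $d$ of degree one, and an element $c\in\mA^2$ with $d^2a=[c,a]$ and $dc=0$. All commutators are graded.

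\begin{defn}\label{cohesive}
A \emph{cohesive module} over $\tA$ is a finite projective $\mA$-module $M$ with a $\Bbbk$-linear map $\Mb:M\to M$ of degree one, its \emph{connection}, such that
\begin{equation}\label{connection}
\Mb(xa)=\Mb(x)a+(-1)^{|x|}x\,da,\qquad \Mb^2(x)=-xc .
\end{equation}
In the dg-category $\Pc_{\tA}$ of cohesive modules, $\Pc^i_{\tA}(M,N)$ is the space of $\mA$-linear maps $u$ of degree $i$, and $du=\Nb u-(-1)^iu\Mb$.
\end{defn}

In \cite{B} and \cite{BB} the module $M$ is given in the form $\mathcal E\otimes_{\mA^0}\mA$, with $\mathcal E$ finite projective over $\mA^0$. By Lemma \ref{nakayama} every $M$ is isomorphic to one of this form, so the two definitions give equivalent dg-categories.

Let $\hA$ be the graded algebra obtained from $\mA$ by adjoining an element $\delta$ of degree one with the relations
\begin{equation}\label{relations}
\delta a-(-1)^{|a|}a\delta=da,\qquad \delta^2=c .
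\end{equation}
The first relation defines a skew polynomial ring over $\mA$. In that ring the monic polynomial $\delta^2-c$ is central, because $d^2=[c,\,\cdot\,]$ and $dc=0$. Therefore
\[
\hA=\mA\oplus\delta\mA
\]
is free over $\mA$ on $1$ and $\delta$. In particular, $\hA$ is non-negatively graded and $\hA^0=\mA^0$.

The rule $x\delta=(-1)^{|x|+1}\Mb(x)$ turns (\ref{connection}) into (\ref{relations}). Thus \emph{a cohesive module is an $\hA$-module which is finite projective over $\mA$, and a closed morphism of degree zero is an $\hA$-linear map.} For example, finite projective $\hA$-modules are cohesive. By Lemma \ref{nakayama} for $S=\hA$, these are, up to isomorphism, the modules
\[
T_{\tA}(V)=V\otimes_{\mA^0}\hA,\qquad V \text{ finite projective over }\mA^0 .
\]
From now on $\overline M$ always means $M/M\mA^{>0}$. We have $\hA/\hA\mA^{>0}=\mA^0\oplus\delta\mA^0$, and in this quotient $\delta$ commutes with $\mA^0$ by (\ref{relations}). Hence
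\begin{equation}\label{barT}
\overline{T_{\tA}(V)}^{\,j}\cong V^j\oplus V^{j-1}.
\end{equation}

\begin{lem}\label{split}
If a closed surjection $\rho:M\to N$ of cohesive modules has a right inverse in $\Ho\Pc_{\tA}$, then it has a closed right inverse.
\end{lem}

\begin{proof}
Write $1=\rho\psi+dh$ with $\psi$ closed. Since $N$ is projective over $\mA$, there is an $\mA$-linear map $s$ with $\rho s=1$. Then $\psi+d(sh)$ is closed, and $\rho(\psi+d(sh))=\rho\psi+dh=1$.
\end{proof}

\begin{lem}\label{contractible}
A cohesive module is contractible if and only if it is finite projective over $\hA$, that is, isomorphic to some $T_{\tA}(V)$.
\end{lem}

\begin{proof}
On the free $\hA$-module with one generator $x$, define $h(xa+x\delta b)=xb$ for $a,b\in\mA$. The map $dh$ is closed, hence $\hA$-linear, and it sends $x$ to $\pm x$. So $dh=\pm1$. Finite sums and summands of contractible modules are contractible, which proves one direction. Conversely, a contractible cohesive module is a quotient of a finite free $\hA$-module. The quotient map has the right inverse $0$ in $\Ho\Pc_{\tA}$, so it splits by Lemma \ref{split}.
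\end{proof}

\section{Pulling Back}\label{pullback}

A morphism $\mathsf f=(f,\omega):\tA\to\tB$ of curved dgas consists of a map of graded algebras $f:\mA\to\mB$ and an element $\omega\in\mB^1$ such that
\[
f(da)=df(a)+[\omega,f(a)],\qquad f(c_{\tA})=c_{\tB}+d\omega+\omega^2 .
\]
These equations say exactly that $\delta\mapsto\delta+\omega$ extends $f$ to a ring map $\hA\to\hB$. Morphisms compose as these ring maps do. Since $1$ and $\delta+\omega$ form a basis of $\hB$ over $\mB$, a cohesive module $M$ over $\tA$ gives a cohesive module
\[
M_{\tB}=M\otimes_{\hA}\hB=M\otimes_{\mA}\mB
\]
over $\tB$. Its connection sends $x\otimes1$ to $\Mb(x)\otimes1+(-1)^{|x|}x\otimes\omega$. Together with $u_{\tB}=u\otimes1$ on morphisms, this is the dg-functor $\mathsf f^*$ of \cite{BB}. We use the same subscript for extension of scalars of modules without connection. Directly from the definitions,
\begin{equation}\label{basechange}
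\overline{M_{\tB}}=\overline M\otimes_{\mA^0}\mB^0,\qquad
T_{\tA}(V)_{\tB}=T_{\tB}(V\otimes_{\mA^0}\mB^0).
\end{equation}

\section{Homotopy Fiber Products}\label{hfp}

Fix a commutative square (\ref{square}). We use the model of $\HFP$ from \cite[Section 4]{BB}, which follows Drinfeld and Tabuada. An object is a triple $X=(M,N,\phi)$, where $M\in\Pc_{\tB}$, $N\in\Pc_{\tC}$, and $\phi:M_{\tD}\to N_{\tD}$ is a homotopy equivalence. A morphism $X_1\to X_2$ of degree $i$ is a triple
\[
(\mu,\nu,\gamma)\in\Pc^i_{\tB}(M_1,M_2)\oplus\Pc^i_{\tC}(N_1,N_2)\oplus\Pc^{i-1}_{\tD}((M_1)_{\tD},(N_2)_{\tD}).
\]
The differential and composition, with signs normalized so that $d^2=0$ and the Leibniz rule holds, are
\begin{align*}
d(\mu,\nu,\gamma)&=(d\mu,\;d\nu,\;\phi_2\mu_{\tD}-\nu_{\tD}\phi_1-d\gamma),\\
(\mu',\nu',\gamma')(\mu,\nu,\gamma)&=(\mu'\mu,\;\nu'\nu,\;\gamma'\mu_{\tD}+(-1)^{|\nu'|}\nu'_{\tD}\gamma).
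\end{align*}
The restriction functor is given by $R(E)=(E_{\tB},E_{\tC},\kappa)$ and $R(u)=(u_{\tB},u_{\tC},0)$, where $\kappa$ is the canonical identification $(E_{\tB})_{\tD}=E_{\tD}=(E_{\tC})_{\tD}$. We need one formal property, which is also noted in \cite{BB}.

\begin{lem}\label{five}
A closed morphism $(\mu,\nu,\gamma):X_1\to X_2$ of degree zero is a homotopy equivalence if $\mu$ and $\nu$ are.
\end{lem}

\begin{proof}
For any object $Y$, composition with $(\mu,\nu,\gamma)$ maps the complex of morphisms $Y\to X_1$ to the complex of morphisms $Y\to X_2$. On the subcomplexes of triples $(0,0,*)$ it is composition with $\nu_{\tD}$, and on the quotients it is composition with $\mu$ and $\nu$. So it is a quasi-isomorphism by the five lemma. Now apply the Yoneda lemma in the homotopy category.
\end{proof}

\section{Patching of Modules}\label{patching}

Our only hypothesis on the square (\ref{square}) will be the following.

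\begin{ass}\label{milnorsquare}
The map $l:\mC\to\mD$ is surjective, and $\mA\to\mB\times_{\mD}\mC$ is an isomorphism of graded algebras.
\end{ass}

\subsection{Patching Along an Isomorphism}

This is Milnor's construction \cite[\S2]{M}, with a grading and a connection carried along.

\begin{lem}\label{milnor}
Under Assumption \ref{milnorsquare}, let $X=(M,N,\phi)$ be an object of $\HFP$ in which $\phi$ is an isomorphism. Then
\[
E=\{(m,n)\in M\oplus N \mid \phi(m\otimes1)=n\otimes1\}
\]
is a cohesive module over $\tA$, and $R(E)\cong X$.
\end{lem}

\begin{proof}
Being the kernel of an $\hA$-linear map, $E$ is an $\hA$-module. The two projections induce a $\hB$-linear map $E_{\tB}\to M$ and a $\hC$-linear map $E_{\tC}\to N$, which intertwine $\kappa$ and $\phi$. It remains to show:
\begin{itemize}
\item[$(*)$] $E$ is finite projective over $\mA$, and these two maps are bijective.
\end{itemize}
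This does not involve connections. We therefore work with triples of graded modules, a morphism being a pair of linear maps $(u,v)$ with $\phi_2u_{\tD}=v_{\tD}\phi_1$. The module $E$ and the two maps are functorial in the triple, so $(*)$ passes to retracts. It holds for $R(F)=(F_{\tB},F_{\tC},\kappa)$ when $F$ is finite free over $\mA$, because $\mA=\mB\times_{\mD}\mC$. So it is enough to show that $X$ is a retract of such a triple.

Identify $M_{\tD}$ with $N_{\tD}$ by $\phi$. Choose finite free $\mA$-modules $F$ and $G$ and factorizations of the identity maps
\[
M\xrightarrow{\ s\ }F_{\tB}\xrightarrow{\ p\ }M,\qquad
N\xrightarrow{\ t\ }G_{\tC}\xrightarrow{\ q\ }N .
\]
Since $l$ is onto and $N$ and $F_{\tC}$ are projective, there are maps $s':N\to F_{\tC}$ and $p':F_{\tC}\to N$ with $s'_{\tD}=s_{\tD}$ and $p'_{\tD}=p_{\tD}$. Then $e=1-p's'$ satisfies $e_{\tD}=0$. Hence the four pairs on the left of
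\begin{equation}\label{identity}
(p,(1+e)p')\circ(s,s')+(0,eq)\circ(0,te)=(1,1-e^2)+(0,e^2)=1_X
\end{equation}
are morphisms of triples. They exhibit $X$ as a retract of $R(F\oplus G)$.
\end{proof}

\subsection{Making the Gluing Map an Isomorphism}

The next statement is the main step. It does not use Assumption \ref{milnorsquare}.

\begin{prop}\label{strict}
Every object $(M,N,\phi)$ of $\HFP$ is homotopy equivalent to an object $(M\oplus P,N\oplus Q,\phi')$ in which $P$ and $Q$ are contractible and $\phi'$ is an isomorphism.
\end{prop}

\begin{proof}
Choose a finite free $\hB$-module $F$ and a $\hD$-linear surjection $\pi:F_{\tD}\to N_{\tD}$. Since $F$ is contractible, $\rho=(\phi,\pi):M_{\tD}\oplus F_{\tD}\to N_{\tD}$ is a surjective homotopy equivalence. By Lemma \ref{split} it is the first component of a closed isomorphism
\begin{equation}\label{stable}
(M\oplus F)_{\tD}\cong N_{\tD}\oplus K,\qquad K=\ker\rho .
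\end{equation}
The summand $K$ is contractible because $\rho$ is a homotopy equivalence. So $K\cong T_{\tD}(V)$ for some $V$, by Lemma \ref{contractible}.

Let $\Gamma$ be the cokernel of $K_0(\mB^0)\oplus K_0(\mC^0)\to K_0(\mD^0)$, where $K_0$ is the Grothendieck group of ungraded finitely generated projective modules. Reduce (\ref{stable}) modulo $\mD^{>0}$. By (\ref{barT}) and (\ref{basechange}), the result in degree $j$ is
\[
(\overline{M\oplus F})^{j}\otimes_{\mB^0}\mD^0\cong(\overline N^{\,j}\otimes_{\mC^0}\mD^0)\oplus V^j\oplus V^{j-1}.
\]
Thus $[V^j]=-[V^{j-1}]$ in $\Gamma$. As $V$ is bounded, every $[V^j]$ vanishes in $\Gamma$.

Up to free modules, the negative of the class of a projective module is the class of a complement, and free modules come from both $\mB^0$ and $\mC^0$. So in $K_0(\mD^0)$ we can write
\[
[V^j]+[U^j\otimes_{\mB^0}\mD^0]=[W^j\otimes_{\mC^0}\mD^0],
\]
with $U^j$ and $W^j$ finitely generated projective over $\mB^0$ and $\mC^0$. Modules with the same class are stably isomorphic, so after adding free summands to $U^j$ and $W^j$ this equation comes from an isomorphism. Take $U^j=W^j=0$ whenever $V^j=0$. Summing over $j$ and applying $T_{\tD}$ gives a closed isomorphism
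\[
K\oplus T_{\tB}(U)_{\tD}\cong T_{\tC}(W)_{\tD}.
\]

Put $P=F\oplus T_{\tB}(U)$ and $Q=T_{\tC}(W)$. Adding $T_{\tB}(U)_{\tD}$ to both sides of (\ref{stable}) now gives a closed isomorphism $\phi':(M\oplus P)_{\tD}\to(N\oplus Q)_{\tD}$ whose component $M_{\tD}\to N_{\tD}$ is $\phi$. Since $P$ and $Q$ are contractible, the inclusions $\mu:M\to M\oplus P$ and $\nu:N\to N\oplus Q$ are homotopy equivalences. The closed map $\phi'\mu_{\tD}-\nu_{\tD}\phi$ takes values in the contractible summand $Q_{\tD}$, so it equals $d\gamma$ for some $\gamma$. Then $(\mu,\nu,\gamma)$ is closed, and it is a homotopy equivalence by Lemma \ref{five}.
\end{proof}

\section{Descent}\label{descent}

\begin{thm}\label{main}
Let (\ref{square}) be a commutative square of curved dgas satisfying Assumption \ref{milnorsquare}. Then $R:\Pc_{\tA}\to\HFP$ is a dg-quasi-equivalence.
\end{thm}

\begin{proof}
By Proposition \ref{strict} and Lemma \ref{milnor}, $R$ is essentially surjective on homotopy categories. For morphisms, the assumption gives an exact sequence
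\begin{equation}\label{ses}
0\longrightarrow\mA\xrightarrow{(f,k)}\mB\oplus\mC\xrightarrow{\,g-l\,}\mD\longrightarrow0 .
\end{equation}
For $E,E'\in\Pc_{\tA}$, put $\sigma(\mu,\nu)=\mu_{\tD}-\nu_{\tD}$ and consider the sequence of complexes
\[
0\to\Pc_{\tA}(E,E')\to\Pc_{\tB}(E_{\tB},E'_{\tB})\oplus\Pc_{\tC}(E_{\tC},E'_{\tC})\xrightarrow{\sigma}\Pc_{\tD}(E_{\tD},E'_{\tD})\to0 .
\]
Its exactness depends only on the graded $\mA$-modules $E$ and $E'$. If they are finite free, the sequence is a finite sum of shifts of (\ref{ses}), and in general it is a summand of such a sum. So it is exact. By definition, the complex of morphisms $R(E)\to R(E')$ is the shifted cone of $\sigma$, and $R$ is the inclusion of $\ker\sigma$ into it. Since $\sigma$ is onto, this inclusion is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BBthm}]
By (1) and (2), the sequence of right $\mA^0$-modules
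\[
0\to\mA^0\to\mB^0\oplus\mC^0\to\mD^0\to0
\]
is exact. By (3) it stays exact under $-\otimes_{\mA^0}\mA$. By (4) the result is (\ref{ses}), since $\mD^0\otimes_{\mA^0}\mA\cong\mD^0\otimes_{\mC^0}\mC\cong\mD$. Under these identifications $l=l^0\otimes1$, which is onto by (2). So Assumption \ref{milnorsquare} holds and Theorem \ref{main} applies.
\end{proof}

\section{An Example}\label{example}

Let $\mB=\Bbbk$, $\mC=\Bbbk[z]$ and $\mD=\Bbbk\times\Bbbk$, all in degree zero, with $g$ the diagonal and $l(p)=(p(0),p(1))$. The fiber product $\mA$ is the ring of functions on a nodal cubic. Fix $\lambda\in\Bbbk$ different from $0$ and $1$, and let $N$ be the complex $\Bbbk[z]\xrightarrow{z-\lambda}\Bbbk[z]$. Since $l(z-\lambda)=(-\lambda,1-\lambda)$ is a unit, $N_{\tD}$ is contractible, and $(0,N,0)$ is an object of $\HFP$. Patching it as it stands would give a complex whose terms are the maximal ideal of the node, which is not projective. Instead take $P=(\Bbbk\xrightarrow{1}\Bbbk)$ and $Q=0$, and let $\phi'$ have components $1$ and $(-\lambda,1-\lambda)$. Lemma \ref{milnor} now gives
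\[
\mA\xrightarrow{\ z-\lambda\ }\{p\in\Bbbk[z]\mid(1-\lambda)p(0)=-\lambda p(1)\},
\]
a resolution of the skyscraper module at $\lambda$ by two line bundles.

Finally, replace $\mC$ by the de Rham algebra $\Bbbk[z]\oplus\Bbbk[z]\,dz$ and $\mA$ by the new fiber product. Then $\mB^1=0$, while $\mB^0\otimes_{\mA^0}\mA^1=(\Bbbk[z]/(z^2-z))\,dz\neq0$. So condition (4) of Theorem \ref{BBthm} fails, but Theorem \ref{main} still applies.

\end{document}
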